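\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\se}{\subseteq}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}

\begin{document}

\title{Beyond the bound $2^m$ for $m$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{a_s+n_s\Z\}_{s=1}^k$ cover each integer at least $m$ times, let $m_1,\ldots,m_k\in\Z$, and let $n>0$ be the number of $I\se\{1,\ldots,k\}$ for which $\sum_{s\in I}m_s/n_s$ has a given fractional part. Pan and Sun proved that $n\ge 2^m$. We prove that $n\ge 2^mw^{1/4}$, where $w$ is the odd part of $n$; thus an odd $n$ exceeds $(5/2)^m$. We also show that $n$ is divisible by $2^{m-1}$ or is at least $15\cdot2^{m-2}$, which is best possible. The first inequality holds in every algebraic number field, and this settles a conjecture of Pan and Sun in a stronger form. Both for $\Z$ and for number fields we determine all values $n\le 2^{m+2}$ that occur.
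\end{abstract}

\subjclass[2020]{Primary 11B25; Secondary 11B75, 11D68, 11R04, 11R18}
\maketitle

\section{Introduction}

Write $a(n)$ for the residue class $a+n\Z$, and $[k]$ for $\{1,\ldots,k\}$. Let $m$ be a positive integer. A system
\begin{equation}\label{A}
A=\{a_s(n_s)\}_{s=1}^k
\end{equation}
is an \emph{$m$-cover} of $\Z$ if no integer lies in fewer than $m$ of its classes. Given integers $m_1,\ldots,m_k$ and $\theta\in[0,1)$, put
\[
I_A(\theta)=\bigg\{I\se[k]:\ \sum_{s\in I}\frac{m_s}{n_s}\in\theta+\Z\bigg\}.
\]
We study the numbers that occur as $|I_A(\theta)|$.

\begin{example}\label{ex}
Take all $m_s=1$.

(a) Let $u_1,\ldots,u_m$ be pairwise coprime positive integers, and let $A$ consist of all the classes modulo $u_i$ for $i=1,\ldots,m$. Let $\theta\equiv\sum_i1/u_i\pmod 1$. A subset lies in $I_A(\theta)$ exactly when, for each $i$, the number of classes it takes from the $i$th group is $1$ modulo $u_i$. So $|I_A(\theta)|=\prod_i\max\{u_i,2\}$. In particular $u2^{m-1}$ occurs for every integer $u\ge2$, and $15\cdot2^{m-2}$ occurs if $m\ge2$.

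(b) Let $1\le j\le m$, and let $A$ consist of $j$ copies of $\{0(3),1(3),2(3)\}$ and $m-j$ copies of $0(1)$. Then $|I_A(1/3)|$ is $2^{m-j}$ times the odd number $(8^j-(-1)^j)/3$.
\end{example}

M. Z. Zhang \cite{Z89} found that $|I_A(0)|\ge2$ for every cover when all $m_s=1$. Z. W. Sun \cite{S95,S99} showed that for an $m$-cover each nonempty $I_A(\theta)$ has more than $m$ members. H. Pan and Sun \cite{PS} raised this to $2^m$. They extended their bound to number fields with a power integral basis, and conjectured that it holds in all number fields \cite[Remark 1.4]{PS}. Related work includes that of G. Lettl and Sun \cite{LS}, who used characters and cyclotomic integers to bound the indices in $m$-covers of abelian groups, and that of Sun \cite{S09}, who imposed an additional zero-sum condition in a $p$-group and showed that the count is not $1$ if $m$ is large enough.

The value $2^m$ is attained, but it turns out that many larger values are not. Here is our first result.

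\begin{theorem}\label{t1}
Let \eqref{A} be an $m$-cover of $\Z$, and let $m_1,\ldots,m_k\in\Z$. Suppose that $|I_A(\theta)|=n=2^vw$ with $w$ odd. Then
\begin{equation}\label{main}
n\ge 2^mw^{1/4},\qquad\text{or equivalently}\qquad w\ge 2^{4(m-v)/3}.
\end{equation}
Moreover, $w\ge3^{m-v}$ if $m-v\le4$, and $w\ge p^{m-v}$ if $p$ is the only odd prime dividing $n_1\cdots n_k$.
\end{theorem}

\begin{corollary}\label{c1}
In Theorem \ref{t1}, the denominator of $\kappa=n/2^m$ in lowest terms is at most $\kappa^3$. Hence, as $m$ and all the other data vary, $\kappa$ takes only finitely many values in any bounded interval. If $n$ is odd, then $n>(5/2)^m$.
\end{corollary}

\begin{proof}
If $v\ge m$, then $\kappa$ is a positive integer. Otherwise its denominator is $w/\kappa$, and $w\le\kappa^4$ by \eqref{main}. For the last assertion take $v=0$ and note that $2^{4/3}>5/2$.
\end{proof}

\begin{remark}
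By Example \ref{ex}(b), a lower bound for $w$ cannot grow faster than exponentially in $m-v$. Corollary \ref{c1} contrasts with the situation for Reed--Muller codes and trades, where the sizes $2^{m+1}-2^i$ occur and so the ratios to the minimum accumulate at $2$ (see \cite{KT,K18}).
\end{remark}

Up to four times the Pan--Sun bound we have a complete answer.

\begin{theorem}\label{t2}
A positive integer $n\le2^{m+2}$ occurs as $|I_A(\theta)|$, for some $m$-cover $A$ of $\Z$ and some $m_1,\ldots,m_k$ and $\theta$, if and only if
\[
\frac n{2^m}\in\Big\{1,\ \frac32,\ 2,\ \frac52,\ 3,\ \frac72,\ \frac{15}4,\ 4\Big\}.
\]
In particular, for any $m$-cover, $|I_A(\theta)|$ is divisible by $2^{m-1}$ or is at least $15\cdot2^{m-2}$.
\end{theorem}

Now let $K$ be an algebraic number field with ring of integers $O_K$. Consider a system
\begin{equation}\label{AK}
\mathcal A=\{\alpha_s+\fb_s\}_{s=1}^k,
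\end{equation}
where $\alpha_s\in O_K$ and the $\fb_s$ are nonzero ideals of $O_K$. The notion of an $m$-cover of $O_K$ is defined as for $\Z$. For $\gamma_s\in\fb_s^{-1}$ and $\gamma\in K$, put
\[
I_{\mathcal A}(\gamma)=\bigg\{I\se[k]:\ \sum_{s\in I}\gamma_s\in\gamma+O_K\bigg\}.
\]
The setting of \cite{PS} is $\fb_s=\beta_sO_K$ and $\gamma_s=\omega_s/\beta_s$ with $\omega_s\in O_K$. Let $W_m$ be the set of all nonempty sums, with repetition allowed, of the numbers
\[
2^m,\quad 2^{m-1}3,\quad\ldots,\quad 2\cdot3^{m-1},\quad 3^m.
\]

\begin{theorem}\label{t3}
{\rm(i)} Let $K$ be any algebraic number field, and let \eqref{AK} be an $m$-cover of $O_K$. If $|I_{\mathcal A}(\gamma)|=n=2^vw$ with $w$ odd, then all conclusions of Theorem \ref{t1} hold, with $n_s=[O_K:\fb_s]$. In particular $n\ge2^m$.

{\rm(ii)} If moreover $n\le2^{m+2}$ or $2^m\mid 4n$, then $n\in W_m$.

{\rm(iii)} For each $m$ there is a number field $K$ in which every $n\in W_m$ occurs as $|I_{\mathcal A}(\gamma)|$ for an $m$-cover \eqref{AK} with all $\fb_s$ principal.
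\end{theorem}

\begin{remark}
Part (i) contains the conjecture of Pan and Sun. By (ii) and (iii), the ratios $n/2^m\le4$ that occur in number fields are exactly
\begin{equation}\label{list}
1,\ \frac32,\ 2,\ \frac94,\ \frac52,\ 3,\ \frac{13}4,\ \frac{27}8,\ \frac72,\ \frac{15}4,\ 4.
\end{equation}
Three of these are impossible for $\Z$. For $m=2$ the positive integers that never occur in number fields are exactly $1,2,3,5,7,11$. The proofs of (i) and (ii) apply to $m$-covers of any abelian group, in the setting of Lemma \ref{cover} below.
\end{remark}

\begin{remark}
By (iii), the value $2^v3^{m-v}$ occurs for each $0\le v\le m$. So for number fields the bound $w\ge3^{m-v}$ is optimal where we prove it, and the base $2^{4/3}=2.519\ldots$ in \eqref{main} cannot be replaced by a number greater than $3$. We have not been able to decide whether $w\ge3^{m-v}$ always holds, or even $n\in W_m$. The latter would be an analogue, with multiplicities, of the theorem of Lam and Leung \cite{LL} on vanishing sums of roots of unity.
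\end{remark}

\section{Proof of Theorem \ref{t1}}

We write $e(x)=\exp(2\pi\sqrt{-1}\,x)$. Divisibility refers to the ring of all algebraic integers.

Let $F$ be a family of subsets of $[k]$, and let $g:F\to\mathbb C$. For $T\se[k]$ put
\[
\sigma_F(g,T)=\sum_{I\in F,\ I\supseteq T}g(I).
\]
If $g$ is not identically zero, let $r_F(g)$ be the least $|T|$ with $\sigma_F(g,T)\ne0$. (A maximal member of the support of $g$ is such a $T$.) The \emph{$T$-cells} of $F$ are the $2^{|T|}$ families $\{I\in F:I\cap T=U\}$ with $U\se T$. By inclusion and exclusion,
\begin{equation}\label{cell}
\sum_{I\in F,\ I\cap T=U}g(I)=\sum_{U\se V\se T}(-1)^{|V\setminus U|}\sigma_F(g,V).
\end{equation}

We call $g$ a \emph{weight} if $g(I)=\xi_0\prod_{s\in I}\xi_s$ for some roots of unity $\xi_0,\ldots,\xi_k$. A root of unity is uniquely a product, over primes $p$, of roots of unity of $p$-power order, its \emph{$p$-components}. For a weight $g$, let $g_p(I)$ be the $p$-component of $g(I)$, and for squarefree $d$ let $g^{(d)}=g/\prod_{p\mid d}g_p$. Both $g_p$ and $g^{(d)}$ are weights.

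The first lemma is a variant of \cite[Lemma 4.1]{S09}, written with characters as in \cite{LS}.

\begin{lemma}\label{cover}
Let $\{a_s+G_s\}_{s=1}^k$ be an $m$-cover of an abelian group $G$ by cosets of subgroups of finite index. Let $\chi,\chi_1,\ldots,\chi_k$ be characters of $G$ with $\chi_s$ trivial on $G_s$, and set
\[
F=\Big\{I\se[k]:\prod_{s\in I}\chi_s=\chi\Big\},\qquad f(I)=\prod_{s\in I}\big(-\chi_s(-a_s)\big).
\]
Then $f$ is a weight, $f_p=1$ for each odd prime $p$ dividing no $[G:G_s]$, and $\sigma_F(f,T)=0$ whenever the cosets with $s\notin T$ cover $G$. In particular $r_F(f)\ge m$ if $F\ne\emptyset$.
\end{lemma}

\begin{proof}
The order of $\chi_s$ divides $[G:G_s]$, which gives the first two assertions. If the cosets with $s\notin T$ cover $G$, then for all $x\in G$,
\[
0=\prod_{s\in T}\big(-\chi_s(x-a_s)\big)\prod_{s\notin T}\big(1-\chi_s(x-a_s)\big)
=\sum_{T\se I\se[k]}f(I)\prod_{s\in I}\chi_s(x).
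\]
Distinct characters are linearly independent, so the coefficient $\sigma_F(f,T)$ of $\chi$ is zero.
\end{proof}

For $M=1$ the next lemma is the familiar bound for null designs (cf.\ Frankl and Pach \cite{FP}).

\begin{lemma}\label{size}
Let $F\ne\emptyset$, and let all values of $g$ be roots of unity. Suppose that $|T|=r_F(g)$ and that $\alpha=\sigma_F(g,T)$ is nonzero and divisible by the positive integer $M$. Then $g$ has sum $\pm\alpha$ on each $T$-cell, and each $T$-cell has at least $M$ members. Hence $|F|\ge2^{r_F(g)}M$.
\end{lemma}

\begin{proof}
Only the term $V=T$ survives in \eqref{cell}. The nonzero algebraic integer $\alpha/M$ has a conjugate of absolute value at least $1$, so $\pm\alpha$ is not a sum of fewer than $M$ roots of unity.
\end{proof}

To find a large $M$ we evaluate a cyclotomic factor at $1$. This device is standard for polynomials in one variable with a zero of high order; see, e.g., Boyd \cite{B97}.

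\begin{lemma}\label{div}
Let $g$ be a weight on $F\ne\emptyset$, let $p$ be a prime, and let $|T|\le r_F(g)$. Then $p^{r_F(g)-|T|}$ divides $\sigma_F(g^{(p)},T)$.
\end{lemma}

\begin{proof}
Write $g_p(I)=\rho^{\ell(I)}$, where $\rho$ has order $p^a$ with $a\ge1$, and $\ell(I)=\ell_0+\sum_{s\in I}\ell_s$ with nonnegative integers $\ell_s$. The polynomial
\[
R(X)=\sum_{I\in F,\ I\supseteq T}g^{(p)}(I)X^{\ell(I)}
\]
has coefficients in $\Z[\xi]$ for a root of unity $\xi$ of order prime to $p$. Put $t=r_F(g)-|T|$. For $0\le i<t$, the number
\[
\Big(\Big(X\frac d{dX}\Big)^iR\Big)(\rho)=\sum_{I\in F,\ I\supseteq T}g(I)\ell(I)^i
\]
is a linear combination of sums $\sigma_F(g,V)$ with $|V|\le|T|+i<r_F(g)$, so it vanishes. Thus $(X-\rho)^t$ divides $R$. The cyclotomic polynomial $\Phi_{p^a}$ is monic and is irreducible over $\Q(\xi)$, so $\Phi_{p^a}^t$ divides $R$ in $\Z[\xi][X]$. Now put $X=1$ and use $\Phi_{p^a}(1)=p$.
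\end{proof}

\begin{lemma}\label{key}
Let $f$ be a weight on $F$, where $|F|=2^vw$ with $w$ odd. Let $Q$ be an odd squarefree number such that $f_p=1$ on $F$ for all odd primes $p\nmid Q$. Put $r(d)=r_F(f^{(d)})$. Then $r(Q)\le v$, and for each squarefree $d$ we have
\begin{equation}\label{keyineq}
|F|\ge2^{r(d)}\prod_{p\mid d}p^{\max\{0,\,r(d/p)-r(d)\}}.
\end{equation}
\end{lemma}

\begin{proof}
We have $f^{(Q)}=f_2$. Lemma \ref{div} with $g=f_2$, $p=2$ and $T=\emptyset$ shows that $2^{r(Q)}$ divides $|F|$.

Choose $T$ with $|T|=r(d)$ and $\alpha=\sigma_F(f^{(d)},T)\ne0$. For each $p\mid d$, Lemma \ref{div} with $g=f^{(d/p)}$ shows that the $p$th factor of the product in \eqref{keyineq} divides $\alpha$. These factors are pairwise coprime, so their product divides $\alpha$. Apply Lemma \ref{size}.
\end{proof}

We shall combine the inequalities \eqref{keyineq} for all $d\mid Q$. The next lemma shows that the loss in doing so is bounded, however many primes divide $Q$.

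\begin{lemma}\label{h}
For odd squarefree $d$ let
\[
h(d)=\sum_{b\mid d}\frac{\mu(b)}{1-\log_2b},
\]
where $\mu$ is the M\"obius function. Then $h(1)=1$ and $h(d)<4$, and for $d>1$,
\begin{equation}\label{rec}
\sum_{p\mid d}(\log_2p)\,h(d/p)=(\log_2d-1)\,h(d).
\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{rec} equals
\[
\sum_{b\mid d}\mu(b)\frac{\log_2d-\log_2b}{1-\log_2b}=(\log_2d-1)h(d)+\sum_{b\mid d}\mu(b),
\]
and the last sum is zero. Since $1/(\log_2b-1)=\ln2\int_0^\infty(2/b)^x\,dx$ for $b\ge3$,
\[
h(d)=1+\ln2\int_0^\infty2^x\Big(1-\prod_{p\mid d}(1-p^{-x})\Big)\,dx.
\]
The range $0\le x\le1$ contributes at most $\ln2\int_0^12^x\,dx=1$.

For $x>1$ let $Y=3^{-x}+5^{-x}+7^{-x}+9^{-x}+\cdots$. By Euler's product, the integrand is at most $2^xY/(1+Y)$. Convexity gives $b^{-x}\le\frac12\int_{b-1}^{b+1}t^{-x}\,dt$, whence $Y\le2^{-x}/(x-1)$. Also $2^{-x}\ge0.5-0.35(x-1)$. So the integrand is at most
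\[
\frac1{x-1+2^{-x}}\le\frac1{0.5+0.65(x-1)},
\]
and the range $1<x\le2$ contributes at most $(\ln2)(\ln2.3)/0.65<0.89$.

For $x\ge2$, the convexity bound applied to $b\ge7$ gives $Y\le3^{-x}+5^{-x}+3\cdot6^{-x}$. This range therefore contributes at most
\[
\frac{4/9}{\log_2(3/2)}+\frac{4/25}{\log_2(5/2)}+\frac{1/3}{\log_23}<0.760+0.122+0.211<1.10.
\]
Thus $h(d)<1+1+0.89+1.10<4$.
\end{proof}

\begin{lemma}\label{abstract}
In Lemma \ref{key}, suppose that $r_F(f)\ge m$, and put $\kappa=|F|/2^m$. Then $w\le\kappa^4$, and $w\ge Q^{m-v}$ if $Q$ is prime. Also
\begin{equation}\label{small}
\kappa\ge\min\{25/4,\ (3/2)^{m-v}\},
\end{equation}
so that $w\ge3^{m-v}$ if $m-v\le4$.
\end{lemma}

\begin{proof}
Put $u(d)=\log_2|F|-r(d)$. Then $0\le u(1)\le\log_2\kappa$ by Lemma \ref{size}, and $u(Q)\ge\log_2w$ by Lemma \ref{key}. From \eqref{keyineq} we get $u(d)\ge\sum_{p\mid d}(\log_2p)(u(d)-u(d/p))$, that is,
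\[
(\log_2d-1)\,u(d)\le\sum_{p\mid d}(\log_2p)\,u(d/p).
\]
As $\log_2d>1$ for odd $d>1$, induction and \eqref{rec} give $u(d)\le h(d)u(1)$ for all $d\mid Q$. Hence
\[
\log_2w\le h(Q)u(1)\le4\log_2\kappa.
\]
If $Q$ is prime and $\lambda=\log_2Q$, then $h(Q)=\lambda/(\lambda-1)$. So $(\lambda-1)\log_2w\le\lambda(\log_2w+v-m)$, which says that $w\ge Q^{m-v}$.

To prove \eqref{small}, put $c(d)=m-r(d)$. Then $c(1)\le0$ and $c(Q)\ge m-v$, and \eqref{keyineq} becomes
\begin{equation}\label{keyc}
\kappa\ge2^{-c(d)}\prod_{p\mid d}p^{\max\{0,\,c(d)-c(d/p)\}}.
\end{equation}
Assume that $\kappa<25/4$. We claim that $c(d)\le1$ whenever $d\mid Q$ and $3\nmid d$. Let $d$ be the least counterexample. If $d$ is prime, then \eqref{keyc} gives $\kappa\ge(d/2)^{c(d)}\ge25/4$. If $d$ is composite, it gives $\kappa\ge2^{-c(d)}d^{c(d)-1}\ge35/4$. This proves the claim.

Let $c=\max_{d\mid Q}c(d)$. It suffices to show that $\kappa\ge(3/2)^c$, and we may suppose $c\ge1$. Take the least $d\mid Q$ with $c(d)=c$, so that all exponents in the product in \eqref{keyc} are positive. If $d$ is prime or $c=1$, the product is at least $3^c$. Otherwise the claim gives $3\mid d$ and $c(d/3)\le1$, so the product is at least $3^{c-1}\cdot5>3^c$. This proves \eqref{small}. The last assertion follows because $w=2^{m-v}\kappa$ and $(3/2)^4<25/4$.
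\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
In Lemma \ref{cover} take $G=\Z$, $G_s=n_s\Z$, $\chi_s(x)=e(m_sx/n_s)$ and $\chi(x)=e(\theta x)$. Then
\begin{equation}\label{fZ}
F=I_A(\theta),\qquad f(I)=\prod_{s\in I}\big(-e(-a_sm_s/n_s)\big),\qquad r_F(f)\ge m.
\end{equation}
Apply Lemma \ref{abstract}, with $Q$ the product of the odd primes dividing $n_1\cdots n_k$.
\end{proof}

\section{Proof of Theorem \ref{t2}}

In the two lemmas of this section, $F$ is any nonempty family with a weight $f$ such that $r_F(f)\ge m$. As before $|F|=2^vw=2^m\kappa$ with $w$ odd, and we put $j=m-v$. We first reduce to sixth roots of unity. The decompositions used are classical for vanishing sums of roots of unity (see \cite{CJ} and \cite[Section 3]{LL}).

\begin{lemma}\label{six}
Suppose that $j\ge2$, $\kappa<4$ and $\kappa\ne15/4$. Then there is $E\se F$ such that

{\rm(a)} $\sigma_E(f,T)=0$ whenever $\sigma_F(f,T)=0$;

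{\rm(b)} $2^{v+1}\nmid|E|$;

{\rm(c)} $f(I)/f(J)$ is a sixth root of unity for all $I,J\in E$.
\end{lemma}

\begin{proof}
If $j=2$ then $\kappa\le13/4$. So in all cases
\begin{equation}\label{upper}
\kappa<(3/2)^j+3/2.
\end{equation}
Choose $E\se F$ minimal subject to (a) and (b). If $E$ is partitioned into families satisfying (a), then one of them satisfies (b) and hence equals $E$. Dividing $f$ by a constant, we assume that $f(J)=1$ for some $J\in E$.

Let $\Gamma_N$ denote the group of $N$th roots of unity. Choose $N$ with $f(E)\se\Gamma_N$, and let $N_0$ be the product of the primes dividing $N$. Since $[\Q(\Gamma_N):\Q(\Gamma_{N_0})]=N/N_0$, representatives of the cosets of $\Gamma_{N_0}$ in $\Gamma_N$ are linearly independent over $\Q(\Gamma_{N_0})$. So if we partition $E$ according to the coset of $f(I)$, each part satisfies (a). Therefore $f(E)\se\Gamma_{N_0}$.

Call a prime $q\ge5$ \emph{active} if $f_q$ is not identically $1$ on $E$. We must show that no prime is active. Put $c(d)=m-r_E(f^{(d)})$. By (a) we have $c(1)\le0$, and \eqref{keyc} holds for these numbers because $|E|\le2^m\kappa$.

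Suppose that $q$ is active. Let $\rho=e(1/q)$ and $E_i=\{I\in E:f_q(I)=\rho^i\}$ for $0\le i<q$. As $\Phi_q$ is irreducible over $\Q(\Gamma_{N_0/q})$, we have
\begin{equation}\label{equal}
\sigma_{E_i}(f^{(q)},T)=\frac1q\,\sigma_E(f^{(q)},T)\quad\text{for all $i$, whenever }\sigma_E(f,T)=0.
\end{equation}
If some $E_i$ were empty, then all of them would satisfy (a), forcing $E=E_0$. So no $E_i$ is empty. By \eqref{equal} and Lemma \ref{size}, $|E_i|\ge\min\{2^m,2^{m-c(q)}\}$. Since $\kappa<q$, this gives $c(q)\ge1$, while \eqref{keyc} gives $(q/2)^{c(q)}<4$. Thus
\[
c(q)=1\qquad\text{and}\qquad|E_i|\ge2^{m-1}\quad(0\le i<q).
\]

Next let $p\ne q$ be a prime with $c(p)\ge1$. Choose $T$ with $|T|=m-c(p)$ and $\sigma_E(f^{(p)},T)\ne0$. Writing $\alpha_i(U)=\sigma_{E_i}(f^{(pq)},U)$, we have
\[
\sigma_E(f^{(p)},U)=\sum_{i=1}^{q-1}\rho^i\big(\alpha_i(U)-\alpha_0(U)\big).
\]
The left side is zero for $|U|<|T|$. For $U=T$ it is a nonzero multiple of $p^{c(p)}$, by Lemma \ref{div}. Now $\rho,\ldots,\rho^{q-1}$ is a basis of the ring of integers $\Z[\Gamma_{N_0}]$ over $\Z[\Gamma_{N_0/q}]$. So for some $i\ge1$ the difference $\alpha_i(U)-\alpha_0(U)$ has the same two properties. Apply Lemma \ref{size} to the function on $E_0\cup E_i$ that equals $f^{(pq)}$ on $E_i$ and $-f^{(pq)}$ on $E_0$. We get $|E_0|+|E_i|\ge2^{m-c(p)}p^{c(p)}$. Adding the other $q-2$ parts, we obtain
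\begin{equation}\label{two}
\kappa\ge(p/2)^{c(p)}+(q-2)/2.
\end{equation}

A second active prime $p$ would give $\kappa\ge4$ in \eqref{two}. So Lemma \ref{key} applies to $E$ with $Q=3q$, and (b) gives $c(3q)\ge j$. On the other hand $c(3)<j$, by \eqref{upper} and \eqref{two}. Hence \eqref{keyc} with $d=3q$ yields
\[
\kappa\ge2^{-c(3q)}\,3^{c(3q)-1}\,q\ge\frac53\Big(\frac32\Big)^j\ge\Big(\frac32\Big)^j+\frac32.
\]
This contradicts \eqref{upper}.
\end{proof}

When using Lemma \ref{six} we divide $f$ by a constant, so that on $E$ we have $f=f_2f_3$ with $f_2=\pm1$ and $f_3^3=1$. Let $\omega=e(1/3)$, and for $C\se E$ put $C_i=\{I\in C:f_3(I)=\omega^i\}$. If $f$ has sum zero on $C$, then the sum $\tau$ of $f_2$ on $C_i$ is the same for $i=0,1,2$. So there are integers $b_i\ge0$ with
\begin{equation}\label{tb}
|C_i|=|\tau|+2b_i,\qquad\sum_{I\in C}f_2(I)=3\tau,\qquad\sum_{I\in C}f_3(I)=2(b_0+b_1\omega+b_2\omega^2).
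\end{equation}

\begin{lemma}\label{values}
If $\kappa\le4$, then $\kappa$ is one of the numbers \eqref{list}.
\end{lemma}

\begin{proof}
We have $\kappa=w/2^j\ge1$, and $\kappa\ge(3/2)^j$ by \eqref{small}. So $j\le3$, and it only remains to exclude $11/4$, $29/8$ and $31/8$. In each of these cases
\[
j\ge2,\qquad 3\nmid|F|,\qquad\kappa<(3/2)^j+1.
\]
Take $E$ as in Lemma \ref{six}. By \eqref{small} applied to $E$, we have $|E|\ge(3/2)^j2^m$. If $E\ne F$, then $r_{F\setminus E}(f)\ge m$ by (a), so $|F\setminus E|\ge2^m$, which is too large. Hence $E=F$.

Put $c=m-r_F(f_2)\ge j$, and choose $T$ with $|T|=m-c$ and $\sigma_F(f_2,T)\ne0$. On each $T$-cell $C$ the sum of $f$ is zero by \eqref{cell}, and the sum of $f_2$ is a nonzero multiple of $3^c$ by Lemmas \ref{size} and \ref{div}. So \eqref{tb} gives $|C|\ge3^c+|\sum_{I\in C}f_3(I)|$. Summing over the cells,
\[
|F|\ge2^{m-c}3^c+|\beta|,\qquad\text{where }\beta=\sum_{I\in F}f_3(I)\in\Z[\omega].
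\]
Since $\beta\equiv|F|\pmod{1-\omega}$ and $3\nmid|F|$, we have $\beta\ne0$. By Lemma \ref{div} with $p=2$, $2^m$ divides $\beta$. Thus $|\beta|\ge2^m$ and $\kappa\ge(3/2)^j+1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The listed values occur by Example \ref{ex}(a). For the converse let $F$ and $f$ be as in \eqref{fZ}. By Lemma \ref{values} it suffices to rule out $\kappa\in\{9/4,13/4,27/8\}$. Suppose that $\kappa$ is one of these, and take $E$ as in Lemma \ref{six}. Below, cells are cells of $E$. If $|T|=m-2$, then \eqref{cell} and Lemma \ref{div} show that on every $T$-cell the sum of $f$ is $0$, the sum of $f_2$ is divisible by $9$, and the sum of $f_3$ is divisible by $4$.

We first find such a cell $C$ with $|C|\le13$ on which $f_2$ has sum $\pm9$. Put $c=m-r_E(f_2)\ge2$, and choose $T$ with $|T|=m-c$ and $\sigma_E(f_2,T)\ne0$. Let $C$ be a smallest $T$-cell. Then $|C|\le(27/8)2^c$, and the sum of $f_2$ on $C$ is a nonzero multiple of $3^c$. So $c\le3$, and if $c=2$ then $C$ is as required. If $c=3$, then $|C|=27$ and $f_2$ is constant on $C$. In this case adjoin to $T$ an index lying in some but not all members of $C$. This splits $C$ into two nonempty cells whose sizes are divisible by $9$, and we replace $C$ by the one of size $9$.

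Changing the sign of $f$ if necessary, we have $\tau=3$ in \eqref{tb}, and so $b_0+b_1+b_2\le2$. As $2$ divides $b_0+b_1\omega+b_2\omega^2$, the $b_i$ have the same parity. Hence two of them are zero. After multiplying $f$ by a power of $\omega$, we may assume that
\[
|C_1|=|C_2|=3,\qquad f_2=1\ \text{ on }\ D=C_1\cup C_2.
\]

Let $B$ be the set of indices lying in some but not all members of $D$. It is nonempty and disjoint from $T$. Choose $s\in B$ such that $n_s$ is divisible by the highest power of $3$, and let $C'=\{I\in C:s\in I\}$. Since $|T\cup\{s\}|<m$, the sum of $f$ on $C'$ is zero. Hence $C'_1$ and $C'_2$ have the same size $y$, and $y\in\{1,2\}$ because $s\in B$.

For $I\in F$ we have $\prod_{t\in I}e(a_sm_t/n_t)=e(a_s\theta)$. So on $F$ the weight $f$ is a constant multiple of $\prod_{t\in I}(-\zeta_t)$, where $\zeta_t=e((a_s-a_t)m_t/n_t)$. Write the $3$-component of $\zeta_t$ as $\rho^{\ell_t}$, with $\rho$ a fixed root of unity of $3$-power order and $\ell_t\in\Z$, taking $\ell_t=0$ when this component is $1$. Put $\ell(I)=\sum_{t\in I\cap B}\ell_t$. By the definition of $B$ there is a constant $\eta\ne0$ with
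\begin{equation}\label{eta}
\rho^{\ell(I)}=\eta\,\omega^i\qquad\text{for } I\in C_i,\ i=1,2.
\end{equation}

Let $t\in B$. If $a_t(n_t)$ meets $a_s(n_s)$, then $\gcd(n_s,n_t)$ divides $a_s-a_t$. This gcd contains the full power of $3$ in $n_t$, so $\ell_t=0$. If the two classes are disjoint, then each integer lies in at most $m-1$ of the classes indexed by $T\cup\{s,t\}$. In that case Lemma \ref{cover} and property (a) give $\sigma_E(f,V)=0$ for all $V\se T\cup\{s,t\}$, so by \eqref{cell} the sum of $f$ on $\{I\in C':t\in I\}$ is zero. The two cases together show that
\[
0=\sum_{I\in C'}f(I)\ell(I)=L_0+L_1\omega+L_2\omega^2,\qquad\text{where } L_i=\sum_{I\in C'_i}f_2(I)\ell(I)\in\Z.
\]
Therefore $L_1=L_2$. But \eqref{eta} gives $\rho^{L_i}=(\eta\omega^i)^y$ for $i=1,2$. So $\omega^y=1$, which is impossible for $y\in\{1,2\}$.
\end{proof}

\section{Proof of Theorem \ref{t3}}

We use three standard facts on number fields, for which see \cite{N04}. If $\fd$ is the different of $K$, then $\fd^{-1}=\{x\in K:\operatorname{Tr}(xO_K)\se\Z\}$. Every nonzero fractional ideal $\fa$ contains an element $\delta\ne0$ with $\delta\fa^{-1}$ prime to a given nonzero ideal. Every ideal class contains infinitely many prime ideals of degree one.

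The following lemma replaces the power integral basis used in \cite{PS}.

\begin{lemma}\label{char}
Let $\fb$ be a nonzero ideal of $O_K$. There is a homomorphism $\nu\mapsto\chi_\nu$ from $\fb^{-1}$ to the group of additive characters of $O_K$ whose kernel is $O_K$, such that $\chi_\nu(x)=1$ whenever $\nu x\in O_K$.
\end{lemma}

\begin{proof}
Choose $\delta\in\fd^{-1}$ with $\delta\fd+\fb=O_K$, and set $\chi_\nu(x)=e(\operatorname{Tr}(\delta\nu x))$. If $\nu x\in O_K$, then $\chi_\nu(x)=1$. If $\chi_\nu$ is trivial, then $\delta\nu\in\fd^{-1}$, that is, $\nu\delta\fd\se O_K$. As also $\nu\fb\se O_K$, we get $\nu\in O_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
(i) Apply Lemma \ref{char} with $\fb=\fb_1\cdots\fb_k$. Since $I_{\mathcal A}(\gamma)\ne\emptyset$, we have $\gamma\in\fb^{-1}$. The character $\chi_{\gamma_s}$ is trivial on $\fb_s$, and $I\in I_{\mathcal A}(\gamma)$ if and only if $\prod_{s\in I}\chi_{\gamma_s}=\chi_\gamma$. So Lemmas \ref{cover} and \ref{abstract} give the result.

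(ii) Let $\kappa=n/2^m$. If $\kappa\le4$, then $\kappa$ is in the list \eqref{list} by Lemma \ref{values}. If $\kappa>4$ and $4\kappa\in\Z$, then $\kappa$ is a positive integer plus one of $3$, $13/4$, $7/2$, $15/4$. In both cases $\kappa$ is a sum of terms from $\{1,3/2,9/4,27/8\}$ whose denominators divide that of $\kappa$; for instance $15/4=3/2+9/4$. These denominators divide $2^m$, so $n\in W_m$.

(iii) Let $K$ be a number field of degree at least $m$ in which $2$ and $3$ split completely. For example, adjoin to $\Q$ the square roots of $m$ distinct primes congruent to $1$ modulo $24$. Choose distinct prime ideals $\fp_1,\ldots,\fp_m$ above $2$ and $\fq_1,\ldots,\fq_m$ above $3$, and put $\fa_i=\fp_i\fq_i$. Then $O_K/\fa_i\cong\Z/6\Z$, and $\fa_i^{-1}/O_K$ is cyclic of order $6$, generated by $\nu_i$, say. The four classes
\[
\fp_i,\qquad1+\fa_i,\qquad3+\fa_i,\qquad5+\fa_i
\]
cover $O_K$. Attach to them the numbers $3\nu_i,\nu_i,\nu_i,\nu_i$, in this order, as the $\gamma_s$. Modulo $O_K$, two subsets of these four have sum $0$ and three have sum $\nu_i$. All $4m$ classes form an $m$-cover, and the sum of the groups $\fa_i^{-1}/O_K$ in $K/O_K$ is direct. So for $0\le j\le m$, exactly $2^{m-j}3^j$ subsets have sum $\theta_j=\nu_1+\cdots+\nu_j$ modulo $O_K$.

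Let $n=\sum_{i=1}^t2^{m-j_i}3^{j_i}\in W_m$, and choose a prime $q>\max\{t,3\}$. Add $t$ copies of the class $6qO_K$, attach to them the numbers $1/q-\theta_{j_i}$ $(1\le i\le t)$, and take $\gamma=1/q$. If a subset with sum in $\gamma+O_K$ uses $u$ of the new classes, then $6(u-1)/q\in O_K$, and so $u=1$. The subsets using the $i$th new class number $2^{m-j_i}3^{j_i}$. We thus obtain an $m$-cover $\mathcal A=\{\alpha_s+\fb_s\}_{s=1}^k$ with $|I_{\mathcal A}(\gamma)|=n$.

It remains to make the moduli principal. Choose distinct prime ideals $\fr_1,\ldots,\fr_k$ of degree one, prime to $\fb=\fb_1\cdots\fb_k$, such that each $\fb_s\fr_s$ is principal. Let $p_s$ be the norm of $\fr_s$, and take $\eta_s\in\fr_s^{-1}\setminus O_K$, so that $\eta_s$ has order $p_s$ in $K/O_K$. Split $\alpha_s+\fb_s$ into its $p_s$ classes modulo $\fb_s\fr_s$, and attach to them $\gamma_s+\eta_s,\eta_s,\ldots,\eta_s$. The new system is again an $m$-cover. The sum of $\fb^{-1}/O_K$ and the groups $\fr_s^{-1}/O_K$ is direct, and $\gamma\in\fb^{-1}$. So a subset with sum in $\gamma+O_K$ takes, for each $s$, all or none of these $p_s$ classes, and taking all contributes $\gamma_s$ modulo $O_K$. The number of such subsets is therefore still $n$.
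\end{proof}

\begin{thebibliography}{S09}

\bibitem[B97]{B97} D. W. Boyd, \emph{On a problem of Byrnes concerning polynomials with restricted coefficients}, Math. Comp. \textbf{66} (1997), 1697--1703.

\bibitem[CJ]{CJ} J. H. Conway and A. J. Jones, \emph{Trigonometric diophantine equations (On vanishing sums of roots of unity)}, Acta Arith. \textbf{30} (1976), 229--240.

\bibitem[FP]{FP} P. Frankl and J. Pach, \emph{On the number of sets in a null $t$-design}, European J. Combin. \textbf{4} (1983), 21--23.

\bibitem[KT]{KT} T. Kasami and N. Tokura, \emph{On the weight structure of Reed--Muller codes}, IEEE Trans. Inform. Theory \textbf{16} (1970), 752--759.

\bibitem[K18]{K18} D. S. Krotov, \emph{On the gaps of the spectrum of volumes of trades}, J. Combin. Des. \textbf{26} (2018), 119--126.

\bibitem[LL]{LL} T. Y. Lam and K. H. Leung, \emph{On vanishing sums of roots of unity}, J. Algebra \textbf{224} (2000), 91--109.

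\bibitem[LS]{LS} G. Lettl and Z. W. Sun, \emph{On covers of abelian groups by cosets}, Acta Arith. \textbf{131} (2008), 341--350.

\bibitem[N04]{N04} W. Narkiewicz, \emph{Elementary and Analytic Theory of Algebraic Numbers}, 3rd ed., Springer, Berlin, 2004.

\bibitem[PS]{PS} H. Pan and Z. W. Sun, \emph{A sharp result on $m$-covers}, Proc. Amer. Math. Soc. \textbf{135} (2007), 3515--3520.

\bibitem[S95]{S95} Z. W. Sun, \emph{Covering the integers by arithmetic sequences}, Acta Arith. \textbf{72} (1995), 109--129.

\bibitem[S99]{S99} Z. W. Sun, \emph{On covering multiplicity}, Proc. Amer. Math. Soc. \textbf{127} (1999), 1293--1300.

\bibitem[S09]{S09} Z. W. Sun, \emph{Zero-sum problems for abelian $p$-groups and covers of the integers by residue classes}, Israel J. Math. \textbf{170} (2009), 235--252.

\bibitem[Z89]{Z89} M. Z. Zhang, \emph{A note on covering systems of residue classes}, Sichuan Daxue Xuebao \textbf{26} (1989), Special Issue, 185--188.

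\end{thebibliography}

\end{document}
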